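\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Transfer of $A_{\infty}$-Bialgebras]{A Short Proof of the Transfer Theorem for $A_{\infty}$-Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Saneblidze and Umble on the transfer of
$A_{\infty}$-bialgebra structures over a commutative ring. Existence and uniqueness express the exactness of
one mapping cone in two consecutive degrees. We construct the composites and homotopies to which
the uniqueness statement refers, and we obtain the general Transfer Theorem exactly as stated. Its
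specialization to a free resolution of homology needs a hypothesis on tensor powers, automatic over a
field, that the original statement omits. We show that existence and uniqueness can both fail without it.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $A_{\infty}$-bialgebras and their morphisms defined by Saneblidze and Umble in
\cite{SU1} and \cite{SU2}; here we reprove the main result of \cite{SU2}. Fix a commutative ring $R$
with unity, which may be graded. An $A_{\infty}$-bialgebra structure on a differential graded
$R$-module (DGM) $A$ is a family $\omega$ of operations $\omega_{m}^{n}:A^{\otimes m}\to A^{\otimes n}$ of
degree $m+n-3$. A morphism $G:(A,\omega)\Rightarrow(B,\omega_{B})$ is a family of maps
$g_{m}^{n}:A^{\otimes m}\to B^{\otimes n}$ of degree $m+n-2$, whose first component $g=g_{1}^{1}$ is a
chain map. With $\nabla$ the Hom differential, the structure relations have the form
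\[
\nabla\omega_{m}^{n}=P_{m}^{n},\qquad g^{\otimes n}\omega_{m}^{n}-\nabla g_{m}^{n}=Q_{m}^{n},
\]
where the right-hand sides are built from $\omega_{B}$ and earlier components of $\omega$ and $G$.

The two left-hand sides together are the differential of the pair $(\omega_{m}^{n},g_{m}^{n})$ in the mapping cone of
\[
\tilde{g}:\Hom(A^{\otimes m},A^{\otimes n})\to\Hom(A^{\otimes m},B^{\otimes n}),\qquad
\tilde{g}(u)=g^{\otimes n}u.
\]
Suppose these cones are acyclic. Then the relations can be solved because $(P_{m}^{n},Q_{m}^{n})$ is a
cycle, and any two solutions are isomorphic because the first discrepancy between them is a cycle. This is our
proof of the general Transfer Theorem \cite[Theorem 1]{SU2}, which appears below as Theorem \ref{transfer}.
The main result follows:\smallskip

\noindent\textbf{Theorem \ref{main}.} \textit{Consider an $A_{\infty}$-bialgebra $B$, a free resolution
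$(RH,d)$ of $H=H_{\ast}(B)$, a perturbation $h$ of $d$, and a homology isomorphism
$g:(RH,d+h)\to B$ whose tensor powers are also homology isomorphisms.}
\begin{enumerate}
\item[\textit{(i)}] (Existence) \textit{There are an $A_{\infty}$-bialgebra structure $\omega_{RH}$ on $RH$
and a morphism $G:RH\Rightarrow B$ with first component $g$.}
\item[\textit{(ii)}] (Uniqueness) \textit{Any two such pairs $(\omega_{RH},G)$ are isomorphic.}\smallskip
\end{enumerate}

The condition on tensor powers is automatic when $R$ is a field, when $R$ is a PID and $B$ is torsion
free, and more generally when $B\otimes-$ preserves acyclicity. It is absent from
\cite[Theorem 2]{SU2} and from the restatement in \cite{SU3}, and \emph{without it the theorem is false}:
over $\Z$, existence fails in Example \ref{noexist} and uniqueness fails in Example \ref{nounique}. The
error lies in \cite[Proposition 1(i)]{SU2}, stated without proof, according to which freeness of $A$ suffices to
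make $\tilde{g}$ a homology isomorphism whenever $g$ is one. Theorem \ref{transfer} covers every case in which $\tilde{g}$
really is a homology isomorphism, hence every case to which the original argument applies.

The inductive method is due to Kadeishvili \cite{Kadeishvili}. The closest earlier proofs are the one in
\cite{SU2} and Petersen's \cite{Petersen}, which treats operations with a single output over any ring.
Each step of those proofs makes three choices in turn: a primitive, a correcting cycle, and a second primitive.
Our existence proof is the same induction with the three choices replaced by one. Treating the structure and the
morphism as one unknown is an idea found, for operads in characteristic zero, in work of
Dolgushev, Hoffnung, and Rogers \cite{DHR}. For operations with several outputs, see also Fresse
\cite{Fresse}, who uses model categories and cofibrant complexes, and Hoffbeck, Leray, and
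Vallette \cite{HLV}, who use coproperads and contractions.

The larger change is in the proof of uniqueness, which calls for an isomorphism $\Phi$ and a homotopy
$T:\bar{G}\simeq G\circ\Phi$. In \cite{SU2} these are computed only in the lowest bidegree, and
composites and homotopies are left undefined. Petersen solves the equations for $\Phi$ and $T$ by a
second obstruction calculation on a cofree coalgebra. Instead, we let \emph{arbitrary} families
$\Phi$ and $T$ act on the solutions of the original equations. Then there is no second obstruction to
calculate, and only the leading terms of the action matter. We obtain the action by adjoining
contractible pairs of generators, as in the cylinder of Baues and Lemaire \cite{BL}. The use of
free colored objects to describe morphisms and homotopies follows Markl \cite{Markl}.

Section 2 records the three features of the definitions that we use. We construct composites and
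homotopies in Section 3, prove Theorems \ref{transfer} and \ref{main} in Section 4, and give the two
counterexamples in Section 5. The proof of existence does not depend on Section 3.

\section{Structure Relations}

Differentials have degree $-1$, the Koszul sign rule is in force, and
$\nabla u=du-(-1)^{|u|}ud$. The \emph{weight} of a bidegree $x=(m,n)$, $m,n\geq1$, is $m+n$. We
write $u_{x}$ for $u_{m}^{n}$; in a formula containing $x$, the letters $m$ and $n$ denote its entries.

Let $\M$ be the free graded PROP over $\Z$ with two colors $\mathsf{A},\mathsf{B}$ and generators
\[
\begin{array}{lll}
\alpha_{x}:\mathsf{A}^{\otimes m}\to\mathsf{A}^{\otimes n},\ \ 
\beta_{x}:\mathsf{B}^{\otimes m}\to\mathsf{B}^{\otimes n} & \text{of degree }m+n-3, & m+n\geq3,\smallskip\\
f_{x}:\mathsf{A}^{\otimes m}\to\mathsf{B}^{\otimes n} & \text{of degree }m+n-2, & m+n\geq2.
\end{array}
\]
Its elements are integer combinations of \emph{monomials}, the formal expressions made from generators and
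identities by composing, tensoring, and permuting tensor factors. Up to sign, a monomial is a directed graph without directed
cycles whose vertices are labeled by generators. The inputs and outputs of the graph, and those of each vertex,
are ordered. Put $F=\{f_{x}\}$ and $f=f_{1}^{1}$.

The matrix products of \cite{SU1} and \cite{SU2} are particular monomials. So the differentials that define
$A_{\infty}$-bialgebras and their morphisms \cite[Sections 2, 3 and 5]{SU2} can be read in $\M$, with $\alpha$
for the operations of the source and $\beta$ for those of the target. After changing the sign of $f_{x}$ where
necessary, they give a derivation $\partial$ with $\partial f=0$ and, in weights $\geq3$,
\[
\partial\alpha_{x}=P_{x}(\alpha),\qquad\partial\beta_{x}=P_{x}(\beta),\qquad
\partial f_{x}=f^{\otimes n}\alpha_{x}-Q_{x}(\alpha,F,\beta).
\]
For example, $P_{2}^{1}=P_{1}^{2}=0$, $Q_{2}^{1}=\beta_{2}^{1}(f\otimes f)$, and $Q_{1}^{2}=\beta_{1}^{2}f$.
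We take these definitions as given and use only the following features:
\begin{enumerate}
\item[(R1)] Each $\alpha_{y}$ and $f_{y}$ occurring in $P_{x}(\alpha)$ or $Q_{x}(\alpha,F,\beta)$ has lower weight than $x$.
\item[(R2)] $\partial^{2}=0$.
\item[(R3)] Identity maps are morphisms: $Q_{x}(\alpha,\mathbf{1},\alpha)=\alpha_{x}$, where $\mathbf{1}$
is the family whose first component is the identity and whose other components vanish.
\end{enumerate}
In the language of \cite{SU2}, $\partial f_{x}$ is the cellular boundary of the bimultiplihedron
$JJ_{n,m}$, a subdivided cylinder on the biassociahedron $KK_{n,m}$. The two ends contribute
$f^{\otimes n}\alpha_{x}-\beta_{x}f^{\otimes m}$. A lateral facet is a monomial in generators of lower weight,
and it contains some $f_{y}\neq f$, which accounts for the direction along the cylinder. This is the content of (R1) and (R3).
The combinatorics of the lateral facets, which is revised in \cite{SU3}, plays no role here.

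Given an $A_{\infty}$-bialgebra $(B,\omega_{B})$ and a chain map $g:A\to B$, a \emph{transfer along} $g$ is
an $A_{\infty}$-bialgebra structure $\omega$ on $A$ together with a morphism
$G:(A,\omega)\Rightarrow B$ such that $g_{1}^{1}=g$. Explicitly, in every weight $\geq3$,
\begin{equation}
\nabla\omega_{x}=P_{x}(\omega),\qquad g^{\otimes n}\omega_{x}-\nabla g_{x}=Q_{x}(\omega,G,\omega_{B}).
\label{relations}
\end{equation}
Equivalently, the substitution $(\alpha,F,\beta)\mapsto(\omega,G,\omega_{B})$ is a map of DG PROPs from
$\M$ to the endomorphism PROP of the pair $(A,B)$. These equations make sense in any DG PROP, where the two colors may
coincide, and the next statement holds in that generality.

\begin{proposition}
\label{cycle}Suppose that $\omega_{B}$ is an $A_{\infty}$-bialgebra structure, that $\nabla g=0$, and that
\eqref{relations} holds in all weights below that of $x$. Then
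\[
\nabla P_{x}(\omega)=0\quad\text{and}\quad\nabla Q_{x}(\omega,G,\omega_{B})=g^{\otimes n}P_{x}(\omega).
\]
\end{proposition}

\begin{proof}
By (R2), $\partial P_{x}(\alpha)=0$ and $\partial Q_{x}(\alpha,F,\beta)=f^{\otimes n}P_{x}(\alpha)$. By (R1), the substitution commutes
with the differentials on each generator occurring in $P_{x}$ or $Q_{x}$. By the Leibniz rule, it does so on $P_{x}$ and $Q_{x}$.
\end{proof}

\section{Composites and Homotopies Defined}

Introduce symbols $\phi_{x}:\mathsf{A}^{\otimes m}\to\mathsf{A}^{\otimes n}$ of degree $m+n-2$ for
$m+n\geq3$, and $t_{x}:\mathsf{A}^{\otimes m}\to\mathsf{B}^{\otimes n}$ of degree $m+n-1$ for $m+n\geq2$.
Let $\phi_{1}^{1}$ be the identity, and put $\Phi=\{\phi_{x}\}$. For $u=\phi$ or $u=t$, form the DG PROP
$\M\langle u\rangle$ by freely adjoining to $\M$ the \emph{new} generators $u_{x}$ and $\partial u_{x}$.

Let $I_{k}$ be the span of the monomials that contain at least one new generator, but no new generator of weight
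$\geq k$. It is a differential ideal in the sub-PROP $\M\oplus I_{k}$, and $I_{k}\subseteq I_{k+1}$.

\begin{proposition}
\label{acyclic}Every cycle in $I_{k}$ is the boundary of an element of $I_{k}$.
\end{proposition}

\begin{proof}
Filter $I_{k}$ by the total degree of the old generators in a monomial. This degree is non-negative, so it
suffices to show that the associated graded complex is acyclic. There $\partial$ acts only on new generators.
Hence the complex is a direct sum over \emph{shapes}, where the shape of a monomial is its graph with the distinction
between $u_{x}$ and $\partial u_{x}$ forgotten. A shape has no nontrivial automorphisms, since every vertex leads to
an output and all inputs and outputs are ordered. Its summand is therefore, up to a shift, the tensor product of
the contractible complexes $\Z u_{x}\to\Z\,\partial u_{x}$, one for each new vertex. There is at least one such vertex.
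\end{proof}

\begin{proposition}
\label{action}There are maps of DG PROPs $\eta:\M\to\M\langle t\rangle$ and $\kappa:\M\to\M\langle\phi\rangle$
that fix each $\beta_{x}$ and satisfy the following, with congruences taken modulo $I_{m+n}$:
\begin{enumerate}
\item[\textit{(i)}] $\eta(\alpha_{x})=\alpha_{x}$ and $\eta(f_{x})\equiv f_{x}+\partial t_{x}$;
\item[\textit{(ii)}] $\kappa(f)=f$ and, in weights $\geq3$,
\begin{equation}
\kappa(\alpha_{x})=\partial\phi_{x}+Q_{x}(\kappa\alpha,\Phi,\alpha)\equiv\alpha_{x}+\partial\phi_{x},
\qquad\kappa(f_{x})\equiv f_{x}+f^{\otimes n}\phi_{x}.
\label{kappa}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\eta(f)=f+\partial t_{1}^{1}$ and $\kappa(f)=f$, and proceed by induction on the weight $k\geq3$ of $x$.
Modulo $I_{k}$, both maps fix every generator of lower weight, so by (R1) they fix $Q_{x}(\alpha,F,\beta)$ modulo $I_{k}$.

Define $\kappa(\alpha_{x})$ by the equality in \eqref{kappa}; the congruence beside it follows from (R1) and (R3). The triple
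$(\kappa\alpha,\Phi,\alpha)$ satisfies \eqref{relations} in lower weights, so Proposition \ref{cycle} gives
$\partial\kappa(\alpha_{x})=P_{x}(\kappa\alpha)=\kappa(\partial\alpha_{x})$.

It remains to treat $f_{x}$. Let $(\lambda,v)$ be either $(\eta,\,f_{x}+\partial t_{x})$ or
$(\kappa,\,f_{x}+f^{\otimes n}\phi_{x})$. In both cases
\[
\lambda(\partial f_{x})\equiv f^{\otimes n}\lambda(\alpha_{x})-Q_{x}(\alpha,F,\beta)\equiv\partial v.
\]
Moreover, $\lambda(\partial f_{x})$ is a cycle, because $\lambda$ commutes with $\partial$ on the generators
occurring in $\partial f_{x}$. By Proposition \ref{acyclic}, $\lambda(\partial f_{x})-\partial v=\partial r$ for some
$r\in I_{k}$. Put $\lambda(f_{x})=v+r$.
\end{proof}

Fix such maps $\eta$ and $\kappa$. A map of DG PROPs defined on $\M$ extends to $\M\langle u\rangle$ with
arbitrary values on the $u_{x}$. We denote these values by the same letters.

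\begin{definition}
Let $G:(A,\omega)\Rightarrow B$ be a morphism, regarded as a map defined on $\M$.
\begin{enumerate}
\item[\textit{(i)}] Let $\Phi=\{\phi_{x}:A^{\otimes m}\to A^{\otimes n}\}$ be any family with
$|\phi_{x}|=m+n-2$ and $\phi_{1}^{1}$ the identity. Extending to $\M\langle\phi\rangle$ and precomposing with $\kappa$
gives an $A_{\infty}$-bialgebra structure $\omega^{\Phi}$ on $A$ and a morphism $G\circ\Phi:(A,\omega^{\Phi})\Rightarrow B$,
the \textbf{composite}.
\item[\textit{(ii)}] Let $T=\{t_{x}:A^{\otimes m}\to B^{\otimes n}\}$ be any family with $|t_{x}|=m+n-1$.
Extending to $\M\langle t\rangle$ and precomposing with $\eta$ gives a morphism $G^{T}:(A,\omega)\Rightarrow B$.
We call $T$ a \textbf{homotopy} and write $T:G\simeq G^{T}$.
\end{enumerate}
\end{definition}

The equality in \eqref{kappa} says precisely that $\Phi:(A,\omega^{\Phi})\Rightarrow(A,\omega)$ is a morphism, and by (R1)
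no other structure on the source has this property. Since $\phi_{1}^{1}$ is invertible, $\Phi$ is an \emph{isomorphism} as
defined in \cite[Section 5]{SU2}. The first components of $G\circ\Phi$ and $G^{T}$ are $g$ and $g+\nabla t_{1}^{1}$.
In weights $\geq3$ we have
\begin{equation}
\begin{aligned}
\omega_{x}^{\Phi}&=\omega_{x}+\nabla\phi_{x}+\cdots,\\
(G\circ\Phi)_{x}&=g_{x}+g^{\otimes n}\phi_{x}+\cdots,\\
(G^{T})_{x}&=g_{x}+\nabla t_{x}+\cdots,
\end{aligned}
\label{leading}
\end{equation}
where the omitted terms depend only on $\omega$, $G$, $\omega_{B}$, and components of $\Phi$ or $T$ of lower weight than $x$.

\begin{remark}
This is homotopy in the usual sense. By Proposition \ref{action}(i), $\M\langle t\rangle$ is freely
generated by $\alpha$, $\beta$, the two morphisms $F$ and $\eta F$, and the $t_{x}$. By Proposition \ref{acyclic},
its retraction onto $\M$ is a homology isomorphism. Thus it is a cylinder on $\M$ relative to
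$\alpha$ and $\beta$. In bidegree $(2,1)$, writing $t=t_{1}^{1}$ and $g'=g+\nabla t$, one may take the familiar formulas
\begin{align*}
(G\circ\Phi)_{2}^{1}&=g_{2}^{1}+g\phi_{2}^{1},\\
(G^{T})_{2}^{1}&=g_{2}^{1}+\nabla t_{2}^{1}+t\,\omega_{2}^{1}-(\omega_{B})_{2}^{1}(t\otimes g'+g\otimes t).
\end{align*}
The results below hold for every choice of $\eta$ and $\kappa$, and indeed for any rules of composition and homotopy
with the leading terms \eqref{leading}.
\end{remark}

\section{Transfer of Structure}

\begin{theorem}[\textbf{Transfer}]
\label{transfer}Let $g:A\to B$ be a chain map from a DGM to an $A_{\infty}$-bialgebra, and suppose that
$\tilde{g}$ is a homology isomorphism in each bidegree.
\begin{enumerate}
\item[\textit{(i)}] \textup{(Existence)} There is a transfer $(\omega,G)$ along $g$.
\item[\textit{(ii)}] \textup{(Uniqueness)} Let $(\omega,G)$ be any transfer along $g$, and let $(\bar{\omega},\bar{G})$ be any transfer along
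a map $\bar{g}$ chain homotopic to $g$. Then there are an isomorphism
$\Phi:(A,\bar{\omega})\Rightarrow(A,\omega)$, with $\phi_{1}^{1}$ the identity, and a homotopy $T:\bar{G}\simeq G\circ\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C_{x}$ be the complex of pairs $(u,v)$, with $u\in\Hom(A^{\otimes m},A^{\otimes n})$,
$v\in\Hom(A^{\otimes m},B^{\otimes n})$ and $|v|=|u|+1$, under the differential
\[
D(u,v)=(\nabla u,\ g^{\otimes n}u-\nabla v).
\]
Up to a shift this is the mapping cone of $\tilde{g}$, so it is acyclic. The relations \eqref{relations} become
\begin{equation}
D(\omega_{x},g_{x})=\bigl(P_{x}(\omega),\ Q_{x}(\omega,G,\omega_{B})\bigr),
\label{cone}
\end{equation}
and by (R1) the right-hand side involves only components of $\omega$ and $G$ of lower weight than $x$.

(i) Start with $g_{1}^{1}=g$. Once \eqref{cone} is solved in lower weights, its right-hand side is a $D$-cycle
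by Proposition \ref{cycle}. Let $(\omega_{x},g_{x})$ be any primitive.

(ii) We choose $\Phi$ and $T$, weight by weight, so that
\begin{equation}
(\omega^{\Phi},\,G\circ\Phi)=(\bar{\omega},\,\bar{G}^{T}).
\label{goal}
\end{equation}
Choose $t_{1}^{1}$ with $\bar{g}+\nabla t_{1}^{1}=g$. Then both sides of \eqref{goal} are transfers along $g$,
whatever the higher components of $\Phi$ and $T$ may be.

Suppose the components of weight $<k$ have been chosen so that \eqref{goal} holds in weights $<k$, and for the moment let
the others be zero. If $x$ has weight $k$, the $x$-components of the two sides solve \eqref{cone} with the same
right-hand side. Their difference $\delta_{x}$, left minus right, is therefore a $D$-cycle. By \eqref{leading}, inserting components
$(\phi_{x},t_{x})$ in weight $k$ changes nothing in lower weights and replaces $\delta_{x}$ by
\[
\delta_{x}+(\nabla\phi_{x},\ g^{\otimes n}\phi_{x}-\nabla t_{x})=\delta_{x}+D(\phi_{x},t_{x}).
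\]
Let $(\phi_{x},t_{x})$ be any primitive of $-\delta_{x}$. This completes the induction, and \eqref{goal} is the assertion.
\end{proof}

To apply the theorem to resolutions, call a DGM \emph{semifree} if it has a homogeneous basis divided into
levels $p\geq0$ such that the differential of each basis element lies in the span of the lower levels. The following facts are
standard (cf.\ \cite{Spaltenstein}); we include the proof.

\begin{proposition}
\label{semifree}Let $A$ be semifree, and let $g:A\to B$ be a homology isomorphism.
\begin{enumerate}
\item[\textit{(i)}] If each $g^{\otimes n}$ is a homology isomorphism, so is $\tilde{g}$.
\item[\textit{(ii)}] If $B\otimes-$ preserves acyclicity, each $g^{\otimes n}$ is a homology isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The cone of $\tilde{g}$ is $\Hom(A^{\otimes m},K)$, where $K$ is the acyclic cone of $g^{\otimes n}$. Adding
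levels shows that $A^{\otimes m}$ is semifree. Given a cycle $u\in\Hom(A^{\otimes m},K)$, we solve $\nabla v=u$ level by level. If
$v$ has been found below the level of a basis element $e$, then $u(e)-(-1)^{|u|}v(de)$ is a cycle of $K$, and we
let $v(e)$ be a primitive of it.

(ii) If $K$ is any acyclic DGM, the levels filter $A\otimes K$ with quotients that are sums of shifts of $K$. Hence
$A\otimes-$ also preserves acyclicity. Now $g^{\otimes n}$ is a composite of maps
$B^{\otimes i}\otimes g\otimes A^{\otimes j}$, each of which has an acyclic cone.
\end{proof}

Let $RH=\bigoplus_{p\geq0}R_{p}H$ be a free resolution of $H$, graded by total degree. As usual, a
\emph{perturbation} of its differential $d$ is a map $h$ of degree $-1$ that lowers the resolution degree $p$ and satisfies
$(d+h)^{2}=0$. We arrive at the main result.

\begin{theorem}
\label{main}Consider an $A_{\infty}$-bialgebra $B$, a free resolution $(RH,d)$ of $H=H_{\ast}(B)$, a
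perturbation $h$ of $d$, and a homology isomorphism $g:(RH,d+h)\to B$ whose tensor powers are also homology isomorphisms.
\begin{enumerate}
\item[\textit{(i)}] \textup{(Existence)} There are an $A_{\infty}$-bialgebra structure $\omega_{RH}$ on $RH$
and a morphism $G:RH\Rightarrow B$ with first component $g$.
\item[\textit{(ii)}] \textup{(Uniqueness)} Any two such pairs $(\omega_{RH},G)$ are isomorphic in the sense of
Theorem \ref{transfer}(ii).
\end{enumerate}
\end{theorem}

\begin{proof}
The resolution degree makes $(RH,d+h)$ semifree. Apply Proposition \ref{semifree}(i) and Theorem \ref{transfer}.
\end{proof}

\begin{remark}
By Proposition \ref{semifree}(ii) and the K\"{u}nneth theorem, the condition on tensor powers holds for every $B$ over
a field and for every torsion free $B$ over a PID. In particular, the results of \cite[Section 7]{SU2} on
loop spaces with field coefficients and on the Bott-Samelson isomorphism are not affected by the added hypothesis. The condition also
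holds for a bounded below complex of flat modules over an ungraded ring, and whenever $g$ is a chain homotopy equivalence.
\end{remark}

\section{Examples}

We conclude by showing that the condition on tensor powers cannot be dropped from either part of Theorem
\ref{main}. Take $R=\Z$. A coassociative DG coalgebra with zero product is an $A_{\infty}$-bialgebra with no higher
operations (the definition involves neither unit nor counit), and a DG coalgebra map between two of these is a morphism.
For any morphism $G:(A,\omega)\Rightarrow(B,\omega_{B})$, the second relation in \eqref{relations} in bidegree $(1,2)$ reads
\begin{equation}
\nabla g_{1}^{2}=(g\otimes g)\,\omega_{1}^{2}-(\omega_{B})_{1}^{2}\,g.
\label{low}
\end{equation}

\begin{example}
\label{noexist}\textbf{Existence can fail.} Let $B=(\Z/2)c\oplus\Z b\oplus\Z a\oplus\Z z$, with $c,b,a,z$ in degrees
$1,2,3,4$ and
\[
da=2b,\qquad db=c,\qquad dc=dz=0.
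\]
Then $H=\Z z$ is free. Take $RH=H$ and $h=0$, and let $g$ be the inclusion.

The element $a\otimes c$ is a cycle, since $2b\otimes c=0$. The boundaries in
$(B\otimes B)_{4}$ are spanned by
\[
d(a\otimes b)=2b\otimes b-a\otimes c\quad\text{and}\quad d(b\otimes a)=c\otimes a+2b\otimes b.
\]
Both are killed by the homomorphism $(B\otimes B)_{4}\to\Z/4$ that sends $b\otimes b$ to $1$ and sends $a\otimes c$ and
$c\otimes a$ to $2$. So $a\otimes c$ is not a boundary.

Give $B$ the zero product and the coproduct with $\Delta z=a\otimes c$ and $\Delta a=\Delta b=\Delta c=0$. This is a chain map, and it is
coassociative because both iterates vanish. Any operation $\omega_{1}^{2}:H\to H\otimes H$ is zero for reasons of degree.
Evaluating \eqref{low} at $z$ would then give $d(g_{1}^{2}z)=-a\otimes c$. Hence there is no transfer along $g$.
\end{example}

\begin{example}
\label{nounique}\textbf{Uniqueness can fail.} Let $B=H=(\Z/2)b\oplus\Z z$, with $|b|=2$, $|z|=5$, and with zero
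differential and operations. Take $RH=\Z b\oplus\Z a\oplus\Z z$ with $|a|=3$, $da=2b$ and $h=0$, and let $g$ be the projection, so that $g(a)=0$.

The element $\tau=a\otimes b-b\otimes a$ is a cycle with $(g\otimes g)\tau=0$. It is not a boundary, because
$(RH\otimes RH)_{6}$ is spanned by $a\otimes a$ and $d(a\otimes a)=-2\tau$. Give $RH$ the zero product, and
either the zero coproduct or the coproduct with $\bar{\Delta}z=\tau$ and $\bar{\Delta}a=\bar{\Delta}b=0$. In both cases $g$ is a map
of DG coalgebras, so we have two transfers along $g$. By \eqref{low}, an isomorphism between them would intertwine the
maps $H_{\ast}(RH)\to H_{\ast}(RH\otimes RH)$ induced by the two coproducts. One of these maps is zero and the other is not,
so the two structures are not isomorphic.
\end{example}

\end{document}
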